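\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\FF}{\mathbb F}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\stab}{\mathsf{stab}}
\newcommand{\expand}{\mathsf{expand}}

\title{Linear-Time Shortest Path and Size-Optimal Conversions\\ for Signed Tree Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed tree model describes a graph by a binary tree on its vertices and a non-crossing set of pairs of nodes, each standing for a biclique or an anti-biclique. Given such a model with $p\ge n$ pairs of an unweighted $n$-vertex graph, we compute a shortest-path tree in deterministic time $O(p)$. The previous bound was $O(p\log n)$ [Bonnet, Geniet, Kim, Moon, ICALP '26].

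We also determine, up to constant factors and for all $n\le p\le n^2$, the worst-case size of the two other encodings to which these authors convert signed tree models via interval biclique partitions. With $\lambda=\log(2n^2/p)$, it is
\begin{itemize}
\item $\Theta(p\,\alpha(p,n)\,\lambda/\log n)$ for DAG compressions, where $\alpha$ is the inverse Ackermann function, and
\item $\Theta(p\lambda^2)$ for positive tree models.
\end{itemize}
The previous upper bounds were $O(p\log n)$ and $O(p\log^2 n)$. Our lower bounds give negative answers to two of their questions. Finally, we reduce the time to compute an interval biclique partition from $O(p\log n)$ to $O(p\log\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Signed tree models were introduced by Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ}. The vertices of the graph are the leaves of a binary tree. Some pairs of nodes, called \emph{transversal pairs}, carry a sign, and the lowest pair above two leaves decides whether they are adjacent. A linear number of pairs suffices for many classes of dense graphs, including interval graphs and classes of bounded twin-width, merge-width, or symmetric difference. One would thus like algorithms whose running time is linear in the size of the model.

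Bonnet, Geniet, Kim, and Moon~\cite{BGKM} came within a logarithmic factor of this for shortest paths. Their main theorem turns a model with $p$ pairs, in time $O(p\log n)$, into an interval biclique partition with $O(p)$ bicliques or a DAG compression of size $O(p\log n)$. In time $O(p\log^2 n)$, it gives a positive tree model with $O(p\log^2n)$ transversal edges. They deduce an $O(p\log n)$-time algorithm for \textsc{Single-Source Shortest Path}. As a route to linear time, they ask whether positive tree models or DAG compressions of size $O(p)$ always exist~\cite[Questions 3 and 4]{BGKM}.

We show that neither always exists, and that linear time is attainable nonetheless.

\begin{theorem}\label{thm:sssp}
Given a signed tree model with $p$ transversal pairs of an $n$-vertex graph $G$, and a vertex $v$, one can compute a shortest-path tree of $G$ rooted at $v$ in deterministic time $O(n+p)$.
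\end{theorem}

Next we improve all three conversions. Since the tree alone has size $\Theta(n)$, we let $p$ denote an upper bound on the number of pairs with $n\le p\le n^2$. We set
\[\lambda:=\log(2n^2/p),\qquad\text{so that}\qquad 1\le\lambda\le\log(2n).\]

\begin{theorem}\label{thm:upper}
Let $n\le p\le n^2$. From a signed tree model with at most $p$ transversal pairs of an $n$-vertex graph $G$, one can compute in deterministic time $O(p\log\log n)$:
\begin{enumerate}
\item an interval biclique partition of $G$ with at most $3p$ bicliques,
\item a DAG compression of $G$ of size $O(p\,\alpha(p,n)\,\lambda/\log n)$, and
\item in $O(p\lambda^2)$ further time, a positive tree model of $G$ with $O(p\lambda^2)$ transversal edges.
\end{enumerate}
\end{theorem}

The last two sizes are best possible throughout the range of $p$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that for all large enough $n$ and all $n\le p\le n^2$, there are $n$-vertex graphs $G_1,G_2$, each having a signed tree model with at most $p$ transversal pairs, such that
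\begin{enumerate}
\item every positive tree model of $G_1$ has at least $c\,p\lambda^2$ transversal edges, even if these may cross, and
\item every DAG compression of $G_2$ has size at least $c\,p\,\alpha(p,n)\,\lambda/\log n$.
\end{enumerate}
\end{theorem}

For sparse models, where $p=\Theta(n)$, the two answers are $\Theta(n\log^2n)$ and $\Theta(n\,\alpha(n,n))$. In particular, the weaker form of~\cite[Question 3]{BGKM}, which asks for $O(p\log n)$ transversal edges, fails as well.

The algorithm of Theorem~\ref{thm:sssp} views the transversal pairs as nested rectangles in the adjacency matrix, as in~\cite{BGKM}. The expensive task is to find out which rectangle lies in which, and we only do the part of it that the search needs. A rectangle is ignored until the search reaches one of its rows. It is then located by scanning the undiscovered vertices of that row. Every step of the scan either locates a new rectangle or discovers a vertex, so the total work is linear.

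The lower bound for positive tree models comes from a trade-off. Take any binary tree on an ordered set of size $s$, and split the set at a typical element. If the prefix is a union of $\ell$ subtrees and the suffix is a union of $r$ subtrees, then $\ell r=\Omega(\log^2s)$. We join prefixes to suffixes cyclically among three such sets, which forces one of the three bicliques to be expensive.

\medskip
\noindent\textbf{Related work.}
Interval biclique partitions come from~\cite{TW3}, and DAG compressions from~\cite{BMT}. Bonnet, Duron, Pilipczuk, Soko{\l}owski, and Toru\'nczyk~\cite{BDPST} recently solved \textsc{Single-Source Shortest Path} in linear time on interval biclique partitions. From a signed tree model they use the conversion of~\cite{BGKM}, so the bound for that input remained $O(p\log n)$. Cardinal, McCarty, and Yuditsky~\cite{CMY} build positive tree models from vertex orders in which neighborhoods consist of few intervals, losing a single logarithmic factor. By Theorem~\ref{thm:lower}, this does not extend to signed tree models.

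Our scan generalizes the classical way of searching the complement of a sparse graph~\cite{IY}. The function $\alpha$ enters through known bounds on range sums in semigroups~\cite{Tarjan,Yao,CR}, which we use as black boxes. Their connection to succinct matrices also appears in~\cite{KMMP}. Two further ideas go back to the work of Lupanov and Nechiporuk on rectifier networks (see~\cite{JS}): tabulating short patterns saves a logarithmic factor, and point--line incidences prevent the sharing of gates. Feder and Motwani~\cite{FM} obtain the analogous logarithmic saving for graphs given by their edges.

\medskip
\noindent\textbf{Open questions and further work.}
We do not know whether the running time $O(p\log\log n)$ in Theorem~\ref{thm:upper} is optimal.

\begin{question}
Can an interval biclique partition be computed from a signed tree model in linear time?
\end{question}

This contains an offline point location problem for which we know no linear-time algorithm. Given $n$ disjoint non-singleton dyadic rectangles in $[n]^2$ and one point per row, decide which points lie in a rectangle. Indeed, make the rectangles positive and the points negative. The answers can be read from the degrees of the resulting bipartite graph, and any interval biclique partition gives the degrees in linear time.

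\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and tools. Theorem~\ref{thm:sssp} is proved in Section~\ref{sec:sssp}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Sections~\ref{sec:pos} and~\ref{sec:dag} prove the two items of Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$, and $\log$ is in base 2. Algorithms run on the word RAM with words of $\Omega(\log n)$ bits. A \emph{rectangle} is a product $R=I_R\times J_R$ of two nonempty intervals of $[n]$, its \emph{rows} and its \emph{columns}. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\subsection{Signed tree models}

Let $T$ be a rooted binary tree that is \emph{full}, meaning that internal nodes have two children. Let $L(u)$ be the set of leaves below the node $u$. A \emph{transversal pair} is a pair $uv$ of nodes with $L(u)\cap L(v)=\emptyset$. Two such pairs \emph{cross} if they can be written $uv$ and $u'v'$ with $L(u)\subsetneq L(u')$ and $L(v')\subsetneq L(v)$. A \emph{signed tree model} consists of $T$ and a set of pairwise non-crossing transversal pairs, each positive or negative.

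Number the leaves $1,\dots,n$ from left to right. A pair $uv$ gives two rectangles $L(u)\times L(v)$ and $L(v)\times L(u)$. We call them \emph{boxes} and give them the sign of $uv$. The row sets of the boxes form a laminar family. So do the boxes themselves, as observed in~\cite{BGKM}: two intersecting boxes have nested rows and nested columns, and strict inclusions in opposite directions would be a crossing.

For a set $\Oc$ of boxes, let $M(\Oc)$ be the set of entries $(x,y)$ for which the smallest box of $\Oc$ containing $(x,y)$ exists and is positive. The graph represented by the model has vertex set $[n]$, and $xy$ is an edge when $(x,y)\in M(\Oc)$ for the set $\Oc$ of all boxes.

A \emph{positive tree model} has only positive pairs, also called \emph{transversal edges}. Its edge set is simply the union of its boxes, which makes sense even if pairs cross.

\subsection{Interval biclique partitions and DAG compression}

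An \emph{interval biclique partition} of $G$ is a linear order on $V(G)$ with a partition of $E(G)$ into bicliques whose sides are intervals.

A \emph{DAG compression} of $G$ is a directed acyclic graph $D$ with set of sinks $V(G)$, and a set of pairs of nodes of $D$, the \emph{compressed edges}. It is required that $xy\in E(G)$ if and only if, for some compressed edge $uv$, the node $u$ reaches $x$ and the node $v$ reaches $y$. The \emph{size} is the total number of nodes, arcs, and compressed edges.

\subsection{Unions of intervals}

Let $A(1,j)=2^j$ for $j\ge1$, and let $A(i,1)=A(i-1,2)$ and $A(i,j)=A(i-1,A(i,j-1))$ for $i,j\ge2$. For $m\ge n$, let
\[\alpha(m,n)=\min\{i\ge1: A(i,\lfloor m/n\rfloor)>\log n\}.\]
This is nonincreasing in $m$, and is $O(\log\log n)$. We also use the standard inequalities $A(i+1,j)\ge A(i,j+1)\ge2A(i,j)$.

A \emph{scheme} is a sequence of sets, each of which is the union of two sets that are singletons or occur earlier. It \emph{computes} a family if it contains all its members with at least two elements.

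\begin{theorem}[Tarjan~\cite{Tarjan}; see also~\cite{Yao}]\label{thm:tarjan}
Given at most $m$ intervals of $[n]$, where $m\ge n$, one can build in time $O(m\,\alpha(m,n))$ a scheme of length $O(m\,\alpha(m,n))$ computing them.
\end{theorem}

\begin{theorem}[Chazelle, Rosenberg~\cite{CR}]\label{thm:cr}
For all large enough $n$ and $n\le m\le n\log n$, there is a family of at most $m$ intervals of $[n]$ such that every scheme computing it has length $\Omega(m\,\alpha(m,n))$.
\end{theorem}

\subsection{Algorithms on intervals}

\begin{theorem}[van Emde Boas~\cite{vEB}]\label{thm:veb}
After $O(n)$ preprocessing, a subset of $[n]$ can be maintained under insertions, deletions, and predecessor and successor queries in time $O(\log\log n)$ each.
\end{theorem}

\begin{theorem}[Gabow, Tarjan~\cite{GT}]\label{thm:gt}
Starting from $U=[n]$, any online sequence of $q$ deletions from $U$ and queries $\nxt(y):=\min\{z\in U\cup\{n+1\}:z\ge y\}$ can be served in total time $O(n+q)$.
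\end{theorem}

We need one more structure, assembled from standard ingredients. For searching an interval biclique partition, as in~\cite{BDPST}, all intervals are known in advance. Here they will be created during the search.

\begin{lemma}\label{lem:stab}
One can maintain a collection of labeled intervals of $[n]$ under insertions and operations $\stab(x)$, which return and remove all stored intervals containing $x$. If no inserted interval contains the argument of an earlier $\stab$, then $q$ operations take total time $O(n+q)$.
\end{lemma}

\begin{proof}
Let $b=\Theta((\log n)^{1/3})$ be a power of two, and round $n$ up to a multiple of $b^3$. For $j\in[0,3]$, divide $[n]$ into \emph{$j$-blocks} of length $b^j$. A \emph{short piece} is a run of consecutive $j$-blocks within one $(j+1)$-block, for some $j\le2$. A \emph{long piece} is a run of consecutive 3-blocks whose number is a power of two.

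Removing at most two short pieces per level from an interval leaves a run of 3-blocks. If nonempty, this run is the union of two possibly overlapping long pieces. We store these at most eight pieces separately, each with a pointer to the interval. A flag ensures that the interval is returned only once.

There are $O((n/b^3)\log n)=O(n)$ possible long pieces, and each gets a list of its stored copies. To \emph{fire} a long piece that has not yet been fired, we report and empty its list, and then fire the at most two long pieces of which it is the left or right half. Firing it again does nothing. The operation $\stab(x)$ fires the 3-block of $x$. By induction on its length, a long piece is fired at the first $\stab$ inside it, and by assumption it receives no copies afterwards. All firings take time $O(n+q)$.

A $(j+1)$-block has at most $b^2$ possible short pieces. We create the list of such a piece when it is first used, and append its head to an array of the block, grown by doubling. A directory with $b^2$ fields of $O(\log b)$ bits gives the positions in this array, and a mask of $b^2$ bits indicates the nonempty lists. Both fit in $O(1)$ words, so an insertion takes constant amortized time.

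For $\stab(x)$, in each of the three relevant blocks, we intersect the mask with a precomputed mask of the pieces containing $x$. We enumerate the resulting bits using a table of size $2^{b^2}=n^{o(1)}$, and report and empty their lists. This takes constant time plus constant time per removed piece.
\end{proof}

\section{Single-Source Shortest Path in linear time}\label{sec:sssp}

We maintain the set $U$ of undiscovered vertices by Theorem~\ref{thm:gt}, starting with $U=[n]\setminus\{v\}$. The operation $\expand(x)$ returns $N(x)\cap U$ and deletes these vertices from $U$. Breadth-first search calls it at most once per vertex $x$, makes $x$ the parent of the returned vertices, and enqueues them. Theorem~\ref{thm:sssp} thus follows from the next lemma.

\begin{lemma}\label{lem:expand}
Any online sequence of calls to $\expand$ on distinct vertices can be served in total time $O(n+p)$.
\end{lemma}

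Call a box \emph{open} if one of its rows has been expanded, and \emph{closed} otherwise. A closed box cannot contain an open one. Hence, by laminarity,
\begin{equation}\label{eq:closed}
\text{a closed box that meets an open box is contained in it.}
\end{equation}
Let $\Oc$ be the set of open boxes. We maintain an initially empty family of rectangles, called \emph{cells}. Between calls, it satisfies the following invariants.
\begin{itemize}
\item[(I1)] The cells are pairwise disjoint and meet no expanded row.
\item[(I2)] An entry $(z,y)$ with $y\in U$ is in $M(\Oc)$ if and only if it is in a cell.
\item[(I3)] A closed box that meets a cell is contained in it.
\end{itemize}
Cells are stored, by their row intervals, in the structure of Lemma~\ref{lem:stab}. Its hypothesis is guaranteed by (I1). With one counting sort, we prepare for each node $u$ the list of boxes with row set $L(u)$, by decreasing number of columns.

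\paragraph{Algorithm.} The call $\expand(x)$ has three steps.

\smallskip\noindent\emph{Step 1: collect.}
Remove the cells meeting row $x$ with $\stab(x)$. Walk up from the leaf $x$, marking its ancestors that are not yet marked. The boxes listed at these nodes are exactly those that now become open.

Among the removed cells and the newly open boxes, discard those with no column in $U$. Arrange the others in a list $\Fc$: first the cells, then the boxes, taking the nodes from the top down and following their lists. We regard cells as positive.

By (I1), (I3), and laminarity, if two members of $\Fc$ meet, then the later one is contained in the earlier one. So $\Fc$ is a forest, in which the parent of a member is the last earlier member containing it. All non-root members are boxes. The \emph{body} of a member is the set of its entries that lie in none of its children. Every member meets row $x$, so siblings have disjoint column sets. The algorithm does not know this forest yet.

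\smallskip\noindent\emph{Step 2: scan.}
For $R\in\Fc$, let $\first(R)=\min(J_R\cap U)$. Distribute $\Fc$, keeping its order, into lists $\Fc_y=\{R:\first(R)=y\}$. For each positive $R\in\Fc$, set $y:=\first(R)$ and repeat the following while $y\in J_R$.
\begin{itemize}
\item Let $f$ be the successor of $R$ in $\Fc_y$ if $y=\first(R)$, and the head of $\Fc_y$ otherwise.
\item If $f$ exists, record it as the next child of $R$ and set $y:=\nxt(\max J_f+1)$.
\item Otherwise, report $y$ and set $y:=\nxt(y+1)$.
\end{itemize}
After all scans are over, delete the reported vertices from $U$ and clear the nonempty lists $\Fc_y$. The reported vertices are the output of the call.

\smallskip\noindent\emph{Step 3: create cells.}
Consider each positive $R=I\times J$ of $\Fc$. Let its children be $f_i=I_i\times J_i$ for $i\in[h]$, from left to right, and put $I_0=I_{h+1}=I$. The sets $I_i$ form a chain, since the row sets of boxes are laminar and these contain $x$. Rank the indices in $[0,h+1]$ by $|I_i|$, breaking ties so that $0$ and $h+1$ rank highest, and otherwise by index.

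For $i\in[h]$, let $i^-<i<i^+$ be the nearest indices of higher rank, and let $\pi(i)$ be the lower-ranked of the two. One pass with a stack in each direction finds them all in time $O(h)$. Let $K_i$ be the interval of columns of $J$ lying strictly between $J_{i^-}$ and $J_{i^+}$, where the indices $0$ and $h+1$ impose no restriction. Define
\[D_i:=(I_{\pi(i)}\setminus I_i)\times K_i.\]
Insert as cells the part of $D_i$ above row $x$ and the part below row $x$, when they are nonempty.

\paragraph{Correctness and running time.}
Let $\Oc$ and $\Oc'$ be the sets of open boxes before and after the call. In the first two claims, $U$ has its value before the call.

\begin{claim}\label{clm:body}
The bodies and the cells not removed in Step 1 are pairwise disjoint. An entry $(z,y)$ with $y\in U$ is in $M(\Oc')$ if and only if it lies in an unremoved cell or in the body of a positive member of $\Fc$.
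\end{claim}

\begin{proof}
Bodies are pairwise disjoint by the forest structure. An unremoved cell avoids row $x$, so it contains no newly open box. By (I3) it meets none, and by (I1) it meets no other cell.

Suppose that $(z,y)$ lies in a newly open box, and let $e$ be the smallest one. As $y\in U$, we have $e\in\Fc$, and the entry is in the body of $e$. By~\eqref{eq:closed}, applied before the call, $e$ is the smallest box of $\Oc'$ containing the entry. Both conditions thus say that $e$ is positive.

Otherwise, the entry is in $M(\Oc')$ if and only if it is in $M(\Oc)$, which by (I2) means that it is in a cell. If that cell was removed, then it belongs to $\Fc$ and has the entry in its body.
\end{proof}

\begin{claim}\label{clm:scan}
The scan of $R$ records exactly the children of $R$, from left to right. It reports exactly those $y\in U$ for which $(x,y)$ is in the body of $R$.
\end{claim}

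\begin{proof}
We maintain that every child $f$ with $\first(f)<y$ has been recorded and lies entirely to the left of $y$. This holds at the start.

Consider the members of $\Fc_y$ after $R$ if $y=\first(R)$, and all members of $\Fc_y$ otherwise. They contain $(x,y)$, and they are strict descendants of $R$. In the second case, this is because they meet $R$ but miss the column $\first(R)$.

If $(x,y)$ is in the body of $R$, there is therefore no such member, and $y$ is reported. If $(x,y)$ is in a child $f$, the maintained property gives $\first(f)=y$. Then $f$ is the earliest of the members considered, so the scan records $f$ and skips exactly its columns in $U$. In both cases the property is preserved.
\end{proof}

All boxes meeting row $x$ are in $\Oc'$, so row $x$ of $M(\Oc')$ is $N(x)$. Unremoved cells avoid that row. By Claims~\ref{clm:body} and~\ref{clm:scan}, the call returns $N(x)\cap U$, without repetition.

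\begin{claim}
The invariants hold after the call.
\end{claim}

\begin{proof}
Fix a positive $R\in\Fc$ and use the notation of Step 3. The map $\pi$ is the parent map of the Cartesian tree~\cite{Vuillemin} on $[h]$. This is the tree whose root is the highest-ranked index, with subtrees built recursively on its left and on its right. The root is mapped to $0$ or $h+1$. The descendants of $i$, including $i$, are the indices strictly between $i^-$ and $i^+$. This has three consequences.
\begin{itemize}
\item $K_i$ meets $J_j$ only if $j$ is a descendant of $i$, and then $I_j\subseteq I_i$.
\item If $j$ is an ancestor of $i$, then $J_i\subseteq K_i\subseteq K_j$. If neither is an ancestor of the other, then $K_i\cap K_j=\emptyset$.
\item The sets $I_{\pi(j)}\setminus I_j$, over the ancestors $j$ of $i$, including $i$, partition $I\setminus I_i$.
\end{itemize}
Hence the sets $D_i$ lie in the body of $R$, are pairwise disjoint, and together cover every set $(I\setminus I_i)\times J_i$.

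The new cells avoid row $x$. They avoid earlier expanded rows because $R$, which was a cell or a closed box, does. With Claim~\ref{clm:body}, this gives (I1).

A column $y\in J$ that stays in $U$ was not reported, so it belongs to some $J_i$. The body of $R$ meets this column in $(I\setminus I_i)\times\{y\}$, which the new cells cover. So (I2) follows from Claim~\ref{clm:body}.

For (I3), only new cells need checking. Let $g$ be a box that is still closed and meets $D_i$. Then $g\subseteq R$, by the old (I3) if $R$ is a cell, and by~\eqref{eq:closed} if $R$ is a box. As $x\notin I_g$, laminarity shows that $I_g$ is contained in or disjoint from each $I_j$. Thus $I_g\subseteq I_{\pi(i)}\setminus I_i$, and $I_g$ lies on one side of $x$.

Suppose that $J_g\not\subseteq K_i$. Being a subinterval of $J$ that meets $K_i$, it then meets $J_j$ for some $j\in\{i^-,i^+\}\cap[h]$. Since $I_g\subseteq I_{\pi(i)}\subseteq I_j$, the box $g$ meets $f_j$. By~\eqref{eq:closed} we get $g\subseteq f_j$, which contradicts $J_g\cap K_i\neq\emptyset$. So $g$ is contained in the cell of $D_i$ that it meets.
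\end{proof}

Over all calls, every node is marked at most once, and each of the $2p$ boxes is opened at most once. A box is recorded as a child at most once, and then accounts for at most two new cells. Hence at most $4p$ cells are ever created, and the lists $\Fc$ have total length $O(p)$. Each scan step records a child or discovers a vertex. We thus perform $O(n+p)$ elementary steps and operations of Theorem~\ref{thm:gt} and Lemma~\ref{lem:stab}. This proves Lemma~\ref{lem:expand}, and with it Theorem~\ref{thm:sssp}.

\section{Converting signed tree models}\label{sec:upper}

The first item of Theorem~\ref{thm:upper} is obtained by a plane sweep.

\begin{lemma}\label{lem:ibp}
A signed tree model with at most $p$ transversal pairs can be turned into an interval biclique partition with at most $3p$ bicliques in time $O(n+p\log\log n)$.
\end{lemma}

\begin{proof}
Keep only the at most $p$ boxes above the diagonal. Traverse $T$ depth-first, from left to right. On entering $u$, push the boxes with row set $L(u)$ on a stack, by decreasing number of columns. On leaving $u$, pop them. Let $S$ be the set of columns $y$ for which the topmost box $e$ of the stack with $y\in J_e$ exists and is positive.

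When $e$ is pushed, every box of the stack sharing a column with $e$ contains $e$, by laminarity and the order of the pushes. This has two consequences. First, once the boxes of a leaf $x$ are pushed, $S=\{y>x:xy\in E(G)\}$. We call this moment \emph{time $x$}. Second, just before $e$ is pushed, $J_e$ is contained in $S$ or disjoint from it. So either the push and the pop of $e$ leave $S$ unchanged, or one of them adds an interval disjoint from $S$ and the other removes an interval contained in $S$.

Maintain the maximal intervals of $S$, keyed by left endpoint, using Theorem~\ref{thm:veb}. Each push or pop takes $O(1)$ operations. An addition creates one maximal interval and a removal creates at most two, so at most $3p$ are created in all.

When a maximal interval $J$ is destroyed, let $I$ be the interval of times $x$ that have passed since its creation. Output $I\times J$ if $I\ne\emptyset$. These rectangles partition $\{(x,y):x<y,\ xy\in E(G)\}$.
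\end{proof}

For the other two items we first shorten the sides.

\begin{lemma}\label{lem:cut}
An interval biclique partition with at most $3p$ bicliques can be refined, in time $O(p)$, into one with at most $6p$ bicliques whose sides have length at most $2^\lambda$.
\end{lemma}

\begin{proof}
Let $s=\lceil n^2/p\rceil\le2^\lambda$. Cut each $a\times b$ rectangle into $\lceil a/s\rceil\lceil b/s\rceil\le1+3ab/s$ rectangles with sides of length at most $s$. The areas $ab$ sum to at most $n^2$, so there are at most $3p+3n^2/s\le6p$ rectangles in the end.
\end{proof}

The third item now follows from the construction of~\cite{BGKM}. Take the full binary tree whose sets $L(u)$ are the nonempty intersections of $[n]$ with the dyadic intervals $[i2^j+1,(i+1)2^j]$. An interval of length at most $2^\lambda$ splits into $O(\lambda)$ such sets, in time $O(\lambda)$. Each biclique of Lemma~\ref{lem:cut} thus becomes $O(\lambda^2)$ transversal edges. Their boxes are disjoint, so no two of them cross. It remains to prove the second item.

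\begin{lemma}\label{lem:dag}
Let $n\le p\le n^2$. An interval biclique partition with at most $3p$ bicliques can be turned into a DAG compression of size $O(p\,\alpha(p,n)\,\lambda/\log n)$ in time $O(p\,\alpha(p,n))$.
\end{lemma}

\begin{proof}
Suppose first that $p\le n^{3/2}$, so that $\lambda\ge\frac12\log n$. Apply Theorem~\ref{thm:tarjan} to the sides of the bicliques. Make a node for each set of the scheme, with arcs to its two operands, and add one compressed edge per biclique. The size is $O(p\,\alpha(p,n))$.

Now let $p>n^{3/2}$, and apply Lemma~\ref{lem:cut}. Make a node for every interval of length $2^j$ with $1\le j\le\lambda$, with arcs to its two halves. The sinks play this role for $j=0$. This has size $O(n\log n)$. Every side is the union of two of these intervals, so the edge set is a union of $O(p)$ distinct products of them.

Group the products by their first factor and the length of their second factor. There are at most $n(\lambda+1)^2$ groups. In each group, sort the left endpoints $y_1<y_2<\cdots$ of the second factors, and put $y_0=0$. Encode each gap $g=y_t-y_{t-1}$ by a prefix-free code using at most $1+2\log g$ bits.

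Over all groups, the gaps sum to at most $p\theta$, where $\theta=n^2(\lambda+1)^2/p$. Since $\log g\le\log\theta+g/\theta$ and $\log\theta=O(\lambda)$, the codes have total length $O(p\lambda)$.

Cut each group greedily into maximal \emph{chunks} of consecutive products whose internal gaps have total code length at most $\frac14\log n$. Unless a chunk is last in its group, its internal gaps and the following gap take more than $\frac14\log n$ bits. So the number of chunks is $O(p\lambda/\log n+n\lambda^2)$.

The second factors in a chunk are determined by their length, the first left endpoint, and the string encoding the internal gaps. There are $O(n^{5/4}\log n)$ such descriptions. For each one that occurs, make a node with arcs to its $O(\log n)$ intervals. Every chunk is then represented by one compressed edge. The total size is
\[O\big(p\lambda/\log n+n^{5/4}\log^2n\big)=O(p\lambda/\log n).\]
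With radix sort and a table indexed by descriptions, the construction takes time $O(p)$.
\end{proof}

\section{Lower bound for positive tree models}\label{sec:pos}

Given a full binary tree and a set $X$ of its leaves, call the maximal sets $L(u)$ contained in $X$ the \emph{parts} of $X$. They partition $X$, and we denote their number by $\kappa(X)$. In the next lemma, the tree need not respect the order of the integers.

\begin{lemma}\label{lem:tradeoff}
Let $s$ be large enough and $\tau=(\ln s)^2/16$. In any full binary tree with leaf set $[0,s+1]$, all but at most $s/6$ values $a\in[s]$ satisfy
\[\kappa([0,a-1])\cdot\kappa([a+1,s+1])\ge\tau.\]
\end{lemma}

\begin{proof}
Fix $\ell,r\ge1$. We count the values $a$ with $\kappa([0,a-1])=\ell$ and $\kappa([a+1,s+1])=r$. Reversing the order if needed, assume that $\ell\le r$.

Each step of the path from the root to $a$ leaves one subtree aside. Each of the $\ell+r$ parts lies in one of these subtrees, and each subtree contains a part. So the path has at most $\ell+r$ steps.

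At an internal node, call \emph{preferred} the child containing its smallest leaf. When the path avoids the preferred child, the subtree left aside has a leaf smaller than $a$, hence contains a part of $[0,a-1]$. This happens at most $\ell$ times, and the positions of these steps determine $a$. The number of values $a$ is thus at most
\[\sum_{i\le\ell}\binom{\ell+r}{i}\le\big(e(1+r/\ell)\big)^\ell\le e^{2\sqrt{\ell r}},\]
using $1+\ln(1+z)\le2\sqrt z$ for $z\ge1$.

At most $\tau^2$ pairs $(\ell,r)$ have $\ell r<\tau$. They account for at most $\tau^2e^{2\sqrt\tau}=\tau^2\sqrt s\le s/6$ values of $a$.
\end{proof}

We will use many copies of $[0,s+1]$. The next lemma lets us connect them so that subtrees mixing several copies are of little use.

\begin{lemma}\label{lem:random}
Let $k\ge1000$, let $s$ exceed a suitable absolute constant, and let $m$ be a prime with $s^2k\le m\le2s^2k$. There are disjoint $k$-element sets $S_1,\dots,S_s\subseteq\FF_m$, with union $S$, such that for every $a\in[s]$ and every affine bijection $\varphi\ne\mathrm{id}$ of $\FF_m$,
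\[|\{t\in S_a:\varphi(t)\in S\}|\le k/48.\]
\end{lemma}

\begin{proof}
Draw the $sk$ elements uniformly without replacement. Fix $a$ and $\varphi$, and reveal the elements one by one, those of $S_a$ last. Call $t\in S_a$ a \emph{collision} if $\varphi(t)=t$, or if $\varphi(t)$ or $\varphi^{-1}(t)$ was revealed before $t$.

The map $\varphi$ has at most one fixed point. So, whatever was revealed earlier, an element of $S_a$ is a collision with probability at most $2sk/(m-sk)\le4/s$. If $t\in S_a$ and $\varphi(t)\in S$, then $t$ or $\varphi(t)$ is a collision. A violation of the bound therefore needs more than $k/96$ collisions, which has probability at most $2^k(4/s)^{k/96}$.

There are at most $sm^2\le4s^5k^2$ choices of $(a,\varphi)$. As $k\ge1000$, the probability of any violation is at most
\[4s^5k^2\,2^k(4/s)^{k/96}\le8^ks^{-k/200}<1.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:pos}
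There is a constant $s_0\ge3$ such that for all $s\ge s_0$, $k\ge1000$, and $n\ge12s^3k$, some $n$-vertex graph has a signed tree model with at most $12s^3k^2$ pairs, while each of its positive tree models has at least $s^3k^2(\ln s)^2/256$ transversal edges, even if these may cross.
\end{lemma}

\begin{proof}
Take $m$ and $S_1,\dots,S_s$ as in Lemma~\ref{lem:random}. The prime exists by Bertrand's postulate.

\smallskip\noindent\textbf{Construction.}
For $\rho\in\{0,1,2\}$ and $j\in\FF_m$, let the \emph{block} $B_{\rho,j}$ be a copy of $[0,s+1]$. For $i\in\FF_m$ and $t\in S_a$, the blocks $B_{0,i}$, $B_{1,i+t}$, $B_{2,i+2t}$ form a \emph{triangle} of \emph{slope} $t$ and \emph{type} $a$. There are $msk$ triangles. Every block is in exactly $k$ triangles of each type, and two blocks share at most one triangle.

In each triangle of type $a$, add three bicliques: join the prefix $[0,a-1]$ of each block to the suffix $[a+1,s+1]$ of the cyclically next block. There are no other edges. The blocks have $3m(s+2)\le12s^3k$ vertices in total, and we add isolated vertices to reach $n$.

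For the signed model, take a tree in which every prefix of every block is a set $L(u)$. The biclique from a block $B$ to a block $C$ is given by two pairs. A positive pair joins the prefix $[0,a-1]$ of $B$ to all of $C$, and a negative pair joins it to the prefix $[0,a]$ of $C$. These two pairs are nested, and no other pair lies between $B$ and $C$. So there is no crossing, and we use $6msk\le12s^3k^2$ pairs.

\smallskip\noindent\textbf{Discarding triangles.}
Consider any positive tree model, with tree $T$. For a block $B$, the nonempty sets $L(u)\cap B$ define a full binary tree on $B$. Parts and $\kappa$ for subsets of $B$ refer to that tree. Discard every triangle whose type is exceptional, in the sense of Lemma~\ref{lem:tradeoff}, for one of its blocks. This discards at most $3m\cdot(s/6)\cdot k=msk/2$ triangles.

For a vertex $x$ of a block $B$, take its lowest ancestor in $T$ having a leaf outside $B$, and let $x^*$ be such a leaf. Every set $L(u)$ containing $x$ is then contained in $B$ or contains $x^*$.

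There are $6ms$ prefixes and suffixes used as sides, each in $k$ bicliques. For each such side $X$, choose one \emph{representative} in every part of $X$. A biclique with side $X$, whose other side lies in a block $C$, \emph{spoils} the representative $x$ if $x^*$ has a neighbor in $C$.

We claim that at most $k/48$ of the $k$ bicliques with side $X$ spoil a given representative $x$. Let $X\subseteq B_{\rho,j}$ have type $a$. The blocks $C$ in question are $B_{\sigma,j+(\sigma-\rho)t}$ for $t\in S_a$, with a fixed $\sigma\ne\rho$. For $x$ to be spoiled at all, $x^*$ must lie in a block $B_{\rho',j'}$ with $\rho'\ne\sigma$. This block shares a triangle with $C$ only if
\[\varphi(t):=\frac{j-j'+(\sigma-\rho)t}{\sigma-\rho'}\in S.\]
The map $\varphi$ is an affine bijection, and it is not the identity since $(\rho',j')\ne(\rho,j)$. The claim follows from Lemma~\ref{lem:random}.

By averaging, at most $k/24$ of the bicliques with side $X$ spoil more than half of its representatives. Discard their triangles, for all $X$. This discards at most $6ms\cdot k/24=msk/4$ further triangles, so at least $msk/4$ remain.

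\smallskip\noindent\textbf{Counting transversal edges.}
In a remaining triangle, the product of $\kappa$ over the six sides is at least $\tau^3$, as we see by grouping the sides by block. Grouping them by biclique instead, one of the three bicliques $X\times Y$ has $\kappa(X)\kappa(Y)\ge\tau$. Let $B\supseteq X$ and $C\supseteq Y$ be its blocks.

There are at least $\tau/4$ pairs $(x,y)\in X\times Y$ of representatives not spoiled by this biclique. For each, some transversal edge $uv$ has $x\in L(u)$ and $y\in L(v)$. Since $x^*$ is not adjacent to $y$, we have $L(u)\subseteq B$. Likewise $L(v)\subseteq C$. The only edges between $B$ and $C$ are those of $X\times Y$, so $L(u)\subseteq X$ and $L(v)\subseteq Y$.

Each of $L(u)$ and $L(v)$ thus lies in a single part, and contains only one representative. Hence distinct pairs $(x,y)$ give distinct transversal edges. Distinct triangles give transversal edges between distinct pairs of blocks. In total there are at least $(msk/4)(\tau/4)\ge s^3k^2(\ln s)^2/256$ of them.
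\end{proof}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:lower}]
For a large constant $C$, set
\[k=\max\Big(1000,\Big\lfloor\frac p{Cn}\Big\rfloor\Big),\qquad s=\Big\lfloor\Big(\frac n{12000k}\Big)^{1/3}\Big\rfloor.\]
We have $12s^3k\le n/1000$ and $k\le1000p/n$, so $12s^3k^2\le p$. Also $n/k\ge\min(n/1000,\,Cn^2/p)$. This gives $s\ge s_0$ when $C$ and $n$ are large, and $\ln s=\Omega(\lambda)$. Finally $s^3k=\Omega(n)$ and $k=\Omega(p/n)$. Lemma~\ref{lem:pos} thus gives the bound $\Omega(p\lambda^2)$.
\end{proof}

\section{Lower bound for DAG compression}\label{sec:dag}

We start with a counting bound.

\begin{lemma}\label{lem:count}
For large $n$ and $n\le p\le n^2$, some $n$-vertex graph with at most $p$ edges only has DAG compressions of size $\Omega(p\lambda/\log n)$.
\end{lemma}

\begin{proof}
Let $t=\lfloor p/8\rfloor$. There are at least $\big(\binom n2/t\big)^t\ge2^{t\lambda}$ graphs on $[n]$ with $t$ edges. For $n\le z\le n^2$, the DAG compressions of size at most $z$ describe $2^{O(z\log n)}$ graphs on $[n]$.
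\end{proof}

A graph with at most $p$ edges has a signed tree model with at most $p$ pairs, all between leaves. Let $k=\lfloor p/n\rfloor$. If $k>\log\log n$, then $\alpha(p,n)=1$, and Lemma~\ref{lem:count} gives the second item of Theorem~\ref{thm:lower}. As $\lambda=O(\log n)$, the next lemma covers the remaining case.

\begin{lemma}
Let $n$ be large and $1\le k=\lfloor p/n\rfloor\le\log\log n$. Some $n$-vertex graph has a signed tree model with at most $p$ pairs, but only DAG compressions of size $\Omega(p\,\alpha(p,n))$.
\end{lemma}

\begin{proof}
\textbf{Construction.}
Take a prime $q$ with $\sqrt n/4\le q\le\sqrt n/2$, and let $s=\lfloor q/k\rfloor$. Then $s\ge n^{1/4}$ and $k\le\log s$. By Theorem~\ref{thm:cr}, some family $\Ic$ of at most $ks\le q$ intervals of $[s]$ requires schemes of length $\Omega(ks\,\alpha(ks,s))$. List it as $(I_a)_{a\in\FF_q}$, with repetitions if needed.

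For $(i,j)\in[k]\times\FF_q$, take a \emph{block} $B_{i,j}$ that is a copy of $[s]$. Add $q^2$ vertices $(a,b)\in\FF_q^2$, called \emph{lines}. For every $i\in[k]$, join the line $(a,b)$ to the copy of $I_a$ in $B_{i,ai+b}$. There are at most $2q^2\le n$ vertices, and we add isolated ones to reach $n$.

In every block, the nonempty traces of the neighborhoods of lines form a copy of $\Ic$. For two distinct blocks, at most one line has neighbors in both.

Take a tree in which every prefix of every block is a set $L(u)$. An interval is a prefix or a difference of two prefixes. So the graph has a signed tree model with at most $2kq^2\le p$ pairs.

\smallskip\noindent\textbf{From a compression to a scheme.}
Consider a DAG compression of size $z$, with DAG $D$. Similarly to~\cite{BMT}, add a disjoint copy of $D$ with its arcs reversed, and write $u'$ for the copy of $u$. For each compressed edge $uv$, add the arcs $u'\to v$ and $v'\to u$. The result is acyclic and has at most $2z$ arcs. The original vertices of the graph reachable from $x'$ are exactly the neighbors of $x$.

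Computing these reachable sets in reverse topological order gives a scheme of length at most $2z$ for the neighborhoods of all lines. Delete the sets not used in computing them. Each remaining set is contained in $N(x)$ for some line $x$.

\smallskip\noindent\textbf{Separating the blocks.}
Call a set \emph{local} if it lies in one block. A non-local set of the scheme is contained in $N(x)$ for exactly one line $x$. Let $t_x$ be the number of those contained in $N(x)$.

If $t_x=0$, then $N(x)$ is local. Otherwise $N(x)$ is the union of the at most $2t_x$ local operands of these $t_x$ sets. Grouping the operands by block, we obtain all nonempty traces $N(x)\cap B_{i,j}$ with at most $2t_x$ additional unions, all local.

Do this for every line and drop the non-local sets, on which no local set depends. We get a scheme of length at most $4z$. It splits into $kq$ disjoint schemes, one per block, each computing a copy of $\Ic$. Therefore
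\[4z\ge kq\cdot\Omega\big(ks\,\alpha(ks,s)\big)=\Omega\big(p\,\alpha(ks,s)\big).\]
Finally, $\log n\le4\log s$ and $A(i+2,k)\ge4A(i,k)$ give $\alpha(p,n)\le\alpha(ks,s)+2\le3\alpha(ks,s)$.
\end{proof}

\end{document}
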